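\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cT}{\mathcal T_d}
\newcommand{\cC}{\mathcal C}
\newcommand{\fh}{\mathfrak h}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf 1}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\TV}{\mathrm{TV}}

\title{Cutoff at the entropic time for the averaging process on Ramanujan graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the averaging process, each edge of a graph rings at unit rate, and its endpoints then share their mass equally. We consider $d$-regular graphs on $n$ vertices whose second eigenvalue is at most $2\sqrt{d-1}+o(1)$. We prove that the $L^1$ distance to equilibrium has cutoff at time $\frac1{\fh}\log n$, where $\fh$ is the quenched entropy rate of the process on the $d$-regular tree. For every $d\ge3$, this time exceeds the cutoff time of the random walk by a constant factor. On random regular graphs and on Ramanujan graphs of logarithmic girth, we show that the window has order $\sqrt{\log n}$ and that the profile is Gaussian. The proof carries the covering method of Bordenave and Lacoin over to a random environment.
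\end{abstract}

\maketitle

\section{Introduction}

We study how long repeated local averages take to spread a unit mass over a large sparse graph. The degree $d\ge3$ is fixed throughout, and we write $q=d-1$.

\subsection*{Mixing time for the averaging process.}
Let $G_n=(V_n,E_n)$ be a simple $d$-regular graph on $n$ vertices. Let $A$ be its adjacency matrix, $\lambda_n$ the second largest eigenvalue of $A$, and $\gamma_n=d-\lambda_n$. The edges carry independent Poisson clocks of rate one, and $\omega$ denotes the set of all rings. When $\{x,y\}$ rings, the masses at $x$ and $y$ are both replaced by their mean. A mass distribution $f$ at time $a$ becomes $fK_{a,b}$ at time $b$, where $K_{a,b}$ is a random doubly stochastic matrix. With $\pi_n$ the uniform measure, set
\[
D_n(x,t)=\|K_{0,t}(x,\cdot)-\pi_n\|_{\TV},\qquad
T_n^{\rm mix}(\eps)=\inf\Big\{t:\ \max_{x\in V_n}\E D_n(x,t)<\eps\Big\}.
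\]
The variable $D_n(x,t)$ is non-increasing in $t$. By convexity, point masses are the worst initial conditions for the expected distance.

A ring at $\{x,y\}$ lowers $\|f\|_2^2$ by $\frac12(f(x)-f(y))^2$. As observed by Aldous and Lanoue \cite{AL}, it follows that for $f$ of zero sum
\begin{equation}\label{eq:L2}
\E\|fK_{0,t}\|_2^2\le e^{-\gamma_nt/2}\|f\|_2^2 .
\end{equation}
Hence $T_n^{\rm mix}(\eps)\le\frac2{\gamma_n}(\log n+C_\eps)$. In the other direction, a piece of mass is halved at rate $d$, which gives an asymptotic lower bound $\frac{\log n}{d\log 2}$ (see \cite{MSW}). On expanders these bounds have the same order, but their constants differ.

For the complete graph, Chatterjee, Diaconis, Sly and Zhang \cite{CDSZ} proved cutoff with a Gaussian profile, answering a question of Bourgain. Caputo, Quattropani and Sau \cite{CQS1} obtained cutoff on the hypercube and on complete bipartite graphs. All these graphs have diverging degrees. On finite-dimensional geometries there is no cutoff \cite{QS}. For random regular graphs, cutoff for the $L^2$ distance was proved recently in \cite{CQS2}. As far as we know, cutoff for the $L^1$ distance has remained open on random regular graphs and on Ramanujan graphs.

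The mean $\E K_{0,t}$ is the kernel of the simple random walk which crosses each edge at rate $1/2$. For this walk the answer is known.

\begin{theorema}[\cite{LP}]\label{th:A}
If all the non-trivial eigenvalues of $G_n$ are at most $2\sqrt q+o(1)$ in absolute value, then the simple random walk has cutoff after $\frac d{d-2}\log_qn$ steps.
\end{theorema}

In our time scale this is the time $(\log n)/\fh_{\rm rw}$, where $\fh_{\rm rw}=\frac{d-2}2\log q$ is the entropy rate of the walk on the $d$-regular tree $\cT$. Theorem \ref{th:A} was first proved for random regular graphs in \cite{LS}. Entropic explanations of cutoff on sparse graphs can be found in \cite{BLPS,BL,Oz}. This suggests the following question. \emph{Does an optimal spectral gap also force cutoff for the averaging process, and if so, which entropy determines the time?}

Run the process on $\cT$ from a unit mass at the root $o$, and define
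\begin{equation}\label{eq:h}
H(t)=-\E\sum_{y\in\cT}K_{0,t}(o,y)\log K_{0,t}(o,y),\qquad \fh=\lim_{t\to\infty}\frac{H(t)}t .
\end{equation}
The limit exists and is positive by Lemma \ref{le:tree} below.

\begin{theorem}\label{th:cutoff}
Assume that $\limsup_n\lambda_n\le2\sqrt q$. Then for every $\eps\in(0,1)$,
\[
\lim_{n\to\infty}\min_{x}\E D_n\Big(x,(1-\eps)\frac{\log n}{\fh}\Big)=1,\qquad
\lim_{n\to\infty}\max_{x}\E D_n\Big(x,(1+\eps)\frac{\log n}{\fh}\Big)=0 .
\]
In particular $T_n^{\rm mix}(\eps)/\log n\to1/\fh$.
\end{theorem}

Nothing is assumed about short cycles or about the negative part of the spectrum. The theorem thus covers all Ramanujan graphs, including the bipartite ones of \cite{MSS}, which exist in every degree. By Friedman's theorem \cite{Fr} it also covers random $d$-regular graphs. The cutoff time is never that of the random walk.

\begin{proposition}\label{pr:delay}
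For every $d\ge3$ we have $\frac12(d-2\sqrt q)\le\fh\le d\log2$ and $\fh<\fh_{\rm rw}$.
\end{proposition}

\subsection*{Gaussian profile inside the window.}
Under a quantitative form of the hypothesis we can describe the transition. Let $\Phi$ be the standard normal distribution function.

\begin{theorem}\label{th:profile}
There is $\sigma=\sigma(d)\in(0,\infty)$ with the following property. Assume that $\lambda_n\le2\sqrt q+o(1/\log n)$ and that each ball of radius $(\log n)^{3/4}$ in $G_n$ contains at most one cycle. Then for every $a\in\mathbb R$ and every sequence $x_n\in V_n$,
\[
D_n\Big(x_n,\ \frac{\log n}{\fh}+a\,\frac{\sigma}{\fh^{3/2}}\sqrt{\log n}\Big)\longrightarrow\Phi(-a)\qquad\text{in probability.}
\]
\end{theorem}

The graphs of Lubotzky, Phillips and Sarnak \cite{LPS} satisfy both assumptions. So does a uniform random $d$-regular graph, with high probability. Indeed $\lambda_n\le2\sqrt q+n^{-c}$ by \cite{HY}, and its balls of radius $\lfloor\frac15\log_qn\rfloor$ contain at most one cycle by \cite[Lemma 2.1]{LS}.

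Our method comes from Bordenave and Lacoin \cite{BL}, who prove cutoff at the entropic time for random walks covered by a group. They group the steps into long blocks whose law on the cover is nearly flat. The rapid decay inequality \cite{Ha} turns flatness into a bound on the operator norm, a spectral hypothesis transfers this bound to the finite graph, and the spectral gap completes the mixing in a negligible time. Here the kernel of a block is random and has no invariance, so the rapid decay inequality does not apply to it. The main new point is to apply it instead to the \emph{mean of $KK^*$}, after flattening $K$.

\subsubsection*{Two open questions}
We have no closed formula for $\fh$ or $\sigma$, and we do not know whether one exists. We also do not know whether the assumption on cycles in Theorem \ref{th:profile} can be dropped.

\subsection*{Organization of the paper}
Section \ref{sec:prel} contains the entropic lower bound and the basic facts about $\fh$. Theorem \ref{th:cutoff} is proved in Section \ref{sec:cutoff}, Theorem \ref{th:profile} in Section \ref{sec:profile}, and Proposition \ref{pr:delay} in Section \ref{sec:delay}.

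\subsection*{Notation}
Positive constants $c,C$ depend only on $d$ unless we say otherwise. We write $B(x,r)$ for the ball of radius $r$, which has at most $d^{r+1}$ vertices, and $\sd$ for the standard deviation. On the tree, $[x,y]$ is the geodesic from $x$ to $y$ and $|x|=\dist(o,x)$. Finally, $\theta_n\ge0$ is defined by $\cosh\theta_n=\max(1,\lambda_n/2\sqrt q)$.

\section{Preliminaries}\label{sec:prel}

\subsection{The entropic lower bound}
On $G_n$ or on $\cT$, consider a walker $X$ which tosses a fair coin whenever an edge containing its position rings, and crosses that edge on heads. Then
\[
K_{a,b}(x,y)=\P(X_b=y\mid\omega,\ X_a=x).
\]
Let $N[a,b]$ be the number of coins tossed during $[a,b]$. It is a Poisson variable of mean $d(b-a)$, independent of the past. Chernoff's bound gives
\begin{equation}\label{eq:chernoff}
\P(N[a,b]>R)\le e^{-R/3}\qquad\text{for }R\ge3d(b-a).
\end{equation}
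Define the \emph{information} $I[a,b]=-\log K_{a,b}(X_a,X_b)$. Given $\omega$, the sequence of coins actually tossed has probability $2^{-N[a,b]}$. Together with the Markov property, this yields
\begin{equation}\label{eq:sub}
0\le I[a,b]\le N[a,b]\log2,\qquad I[a,c]\le I[a,b]+I[b,c]\quad(a\le b\le c).
\end{equation}
At most $e^y$ entries of a probability vector are greater than or equal to $e^{-y}$. Therefore, on $G_n$,
\begin{equation}\label{eq:lower}
D_n(x,t)\ge\P_x(I[0,t]\le y\mid\omega)-e^y/n\qquad\text{for all }y.
\end{equation}

\subsection{The entropy rate on the tree}
On $\cT$ we start the walker at $o$, so that $H(t)=\E I[0,t]$. By transitivity, automorphism-invariant functionals of the evolution in disjoint time intervals are independent, and their laws are invariant under time shifts.

We use two facts about the walker once $\omega$ is averaged out. First, $|X_t|$ is a birth and death chain with drift $v=(d-2)/2$ away from the origin. Hence
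\begin{equation}\label{eq:speed}
\E|X_t|=vt+O(1),\qquad\E(|X_t|-vt)^2\le C(1+t).
\end{equation}
Second, given the past up to time $b$ and the distance from $X_b$ to $X_c$, the point $X_c$ is uniform on a sphere around $X_b$. If $X_b$ is at distance more than $j$ from $[X_a,X_c]$, then the geodesics from $X_b$ to $X_a$ and to $X_c$ share their first $j+1$ edges. Thus
\begin{equation}\label{eq:geo}
\P\big(\dist(X_b,[X_a,X_c])>j\big)\le2^{-j}\qquad(a\le b\le c).
\end{equation}

\begin{lemma}\label{le:tree}
On $\cT$, the defect $\Delta=I[a,b]+I[b,c]-I[a,c]$ satisfies $(\E\Delta^2)^{1/2}\le C\log(2+c-a)$. The limit $\fh$ exists, lies in $[\frac12(d-2\sqrt q),\,d\log2]$, and
\begin{equation}\label{eq:mean}
\fh t\le H(t)\le\fh t+C\log(2+t).
\end{equation}
\end{lemma}

\begin{proof}
The quantity $e^{-\Delta}$ is the conditional probability of the actual value of $X_b$ given $(\omega,X_a,X_c)$. Let $W$ be the set of vertices within distance $j$ of $[X_a,X_c]$. Then
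\[
\P(X_b\in W,\ e^{-\Delta}\le\delta)\le\delta\,\E|W|\le\delta\,(1+d(c-a))\,d^{j+1}.
\]
With \eqref{eq:geo}, this shows that $\Delta$ exceeds $\log(1+d(c-a))+(2j+1)\log d$ with probability at most $2^{1-j}$. The first claim follows.

By \eqref{eq:sub}, $H$ is subadditive and $H(t)\le dt\log2$. So $\fh=\inf_tH(t)/t\le d\log2$. Iterating $H(t)\le\frac12H(2t)+C\log(2+2t)$ gives \eqref{eq:mean}.

The mass on $\cT$ has finite support at all times, and the adjacency operator of $\cT$ has norm $2\sqrt q$ \cite{Ke}. The computation behind \eqref{eq:L2} thus gives $\E\|K_{0,t}(o,\cdot)\|_2^2\le e^{-(d-2\sqrt q)t/2}$. By Jensen's inequality, $H(t)\ge-\log\E\|K_{0,t}(o,\cdot)\|_2^2$, which is the lower bound on $\fh$.
\end{proof}

\section{Ramanujan graphs: proof of Theorem \ref{th:cutoff}}\label{sec:cutoff}

\subsection{Proof strategy}
We observe the walker at the ends of long time blocks. Each block receives an integer \emph{score}, which is a local version of its information. Fixing the score at $\ell$ leaves a kernel with entries at most $e^{-\ell}$. We show that on average such a kernel multiplies the squared $\ell^2$ norm by about $e^{-\ell}$, until the mass is spread over the whole graph. Mixing therefore occurs soon after the total score reaches $\log n$. By \eqref{eq:lower} it cannot occur much earlier.

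\subsection{Construction of the backbone walk and its scores}
Let $R\ge1$ be an integer. A vertex $y$ is \emph{$R$-good} if the covering map $\cT\to G_n$ is injective on the ball of radius $R+1$ around a lift of $y$. All vertices of $\cT$ are considered good. For a block $[a,b]$, define
\[
K^R(x,y)=\P\big(X_b=y,\ X_\tau\in B(y,R)\text{ for all }\tau\in[a,b]\ \big|\ \omega,\ X_a=x\big).
\]
The column $K^R(\cdot,y)$ depends only on the rings of the edges that meet $B(y,R)$. It is dominated by a column of the doubly stochastic matrix built from these rings, so its sum is at most one.

Call the block \emph{regular} if $X_b$ is $R$-good and the walker stays in $B(X_b,R)$ throughout the block. The score is
\[
L=\min\big(\lfloor-\log K^R(X_a,X_b)\rfloor,\,R\big)\ \text{ if the block is regular},\qquad L=0\ \text{ otherwise}.
\]

\begin{lemma}\label{le:score}
Assume that $R\ge3d(b-a)$.
\begin{enumerate}
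\item[(i)] Given the past, if $X_a$ is $2R$-good, then $L$ depends only on the walker's coins and on the rings of the edges meeting $B(X_a,2R)$, and it has the same law as on $\cT$.
\item[(ii)] If $X_a$ is $2R$-good and $N[a,b]\le R$, then $I[a,b]\le L+1$.
\item[(iii)] On $\cT$, we have $\P(|L-I[a,b]|>1)\le3e^{-R/3}$ and $|\E L-H(b-a)|\le C$.
\end{enumerate}
\end{lemma}

\begin{proof}
In a regular block $B(X_b,R)\subset B(X_a,2R)$. If $X_a$ is $2R$-good, then every vertex of $B(X_a,R)$ is $R$-good, and the covering map identifies the edges meeting $B(X_a,2R)$ with their lifts. This proves (i).

In case (ii) the block is regular and $K^R(X_a,X_b)\ge2^{-R}$. Hence $L=\lfloor-\log K^R(X_a,X_b)\rfloor$, and we conclude because $K^R\le K_{a,b}$.

For (iii), let $F$ be the event that $K^R(X_a,X_b)<e^{-1}K_{a,b}(X_a,X_b)$. Then
\[
\P(F)\le2\,\E\sum_y(K_{a,b}-K^R)(X_a,y)\le2\,\P(N[a,b]>R).
\]
Outside $F\cup\{N[a,b]>R\}$ we have $|L-I[a,b]|\le1$, so \eqref{eq:chernoff} gives the first claim. The second follows by the Cauchy--Schwarz inequality, since both variables lie in $[0,N[a,b]]$.
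\end{proof}

\subsection{Deducing mixing times from the scores}
For $0\le\ell\le R$, set
\[
K^{(\ell)}(x,y)=\P(X_b=y,\ L=\ell\mid\omega,\ X_a=x).
\]
The next estimate is the core of the paper. It is proved in Section \ref{sec:contr}.

\begin{proposition}\label{pr:contr}
For every deterministic $f\ge0$ on $V_n$ and every $\ell$,
\[
\E\|fK^{(\ell)}\|_2^2\le CR^3e^{3R\theta_n}\Big(e^{-\ell}\|f\|_2^2+\frac{\|f\|_1^2}n\Big).
\]
\end{proposition}

Now take times $0\le t_0<\dots<t_m$ and radii $R_1,\dots,R_m$. Let $L_i$ be the score of $[t_{i-1},t_i]$ with radius $R_i$, and let $S=L_1+\dots+L_m$.

\begin{proposition}\label{pr:upper}
For every $x$ and $u\ge0$, there is a random variable $Z\ge0$ such that
\[
D_n(x,t_m+u)\le\P_x(S<\log n\mid\omega)+Z,\qquad
\E Z\le e^{-\gamma_nu/4}\prod_{i=1}^mCR_i^3e^{2R_i\theta_n}.
\]
\end{proposition}

\begin{proof}
For $\boldsymbol\ell=(\ell_1,\dots,\ell_m)$, let $\nu_{\boldsymbol\ell}(y)=\P_x(X_{t_m}=y,\ L_i=\ell_i\text{ for all }i\mid\omega)$. This vector is obtained from $K_{0,t_0}(x,\cdot)$ by applying $m$ independent kernels $K^{(\ell_i)}$, and its mass is at most one at each stage. By Proposition \ref{pr:contr} and induction,
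\[
\E\|\nu_{\boldsymbol\ell}\|_2^2\le\Big(e^{-\sum_i\ell_i}+\frac mn\Big)\prod_iCR_i^3e^{3R_i\theta_n}.
\]
Let $\nu$ be the sum of the $\nu_{\boldsymbol\ell}$ with $\sum_i\ell_i\ge\log n$. There are at most $\prod_i(R_i+1)$ terms, so the triangle inequality gives
\[
\big(n\,\E\|\nu\|_2^2\big)^{1/2}\le\prod_iCR_i^3e^{2R_i\theta_n}.
\]
The remainder $K_{0,t_m}(x,\cdot)-\nu$ is non-negative and has mass $\P_x(S<\log n\mid\omega)$. The first inequality therefore holds with
\[
Z=\sqrt n\,\big\|(\nu-\|\nu\|_1\pi_n)K_{t_m,t_m+u}\big\|_2,
\]
and \eqref{eq:L2} bounds $\E Z$.
\end{proof}

We also need to know that the walker rarely comes near a short cycle, wherever it starts. The proof is in Section \ref{sec:cycles}.

\begin{lemma}\label{le:cycles}
Assume that $\theta_n\to0$. Fix $r\ge1$ and $s>0$, and let $m=m_n\to\infty$. Then
\[
\lim_{n\to\infty}\max_x\frac1m\sum_{i=0}^{m-1}\P_x(X_{is}\text{ is not $r$-good})=0 .
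\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:cutoff}]
The hypothesis says that $\theta_n\to0$, and it implies $\gamma_n\ge c$ for large $n$. Let $s\ge2$ be a large constant, and take $t_i=is$ and $R_i=R=\lceil3ds\rceil$. Let $\mu_s$ be the mean of the score on $\cT$. By Lemma \ref{le:score}(iii) and \eqref{eq:mean},
\[
|\mu_s-\fh s|\le C\log s .
\]
By Lemma \ref{le:score}(i), the scores can be coupled with an i.i.d.\ sequence of scores on $\cT$, in such a way that they agree in each block which starts at a $2R$-good vertex. Scores are bounded by $R$. Lemma \ref{le:cycles} and the law of large numbers then show that, when $m\to\infty$,
\begin{equation}\label{eq:lln}
S/m\to\mu_s\qquad\text{in probability, uniformly in }x.
\end{equation}

For the upper bound take $m=\lfloor(1+\eps)(\log n)/(\fh s)\rfloor$ and $u=\eps(\log n)/\fh$. If $s$ is large enough, \eqref{eq:lln} gives $\P_x(S<\log n)\to0$. In Proposition \ref{pr:upper},
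\[
\log\E Z\le-c\,\eps\log n+C\Big(\frac{\log s}s+\theta_n\Big)\log n ,
\]
which tends to $-\infty$ if $s$ is large enough. So $\max_x\E D_n(x,(1+2\eps)(\log n)/\fh)\to0$.

For the lower bound take $m=\lceil(1-\eps)(\log n)/(\fh s)\rceil$ and write $N_i=N[t_{i-1},t_i]$. By \eqref{eq:sub} and Lemma \ref{le:score}(ii),
\[
I[0,t_m]\le S+m+\sum_iN_i\ind_{\{N_i>R\}}+\sum_iN_i\ind_{\{X_{t_{i-1}}\text{ is not $2R$-good}\}} .
\]
The first sum has i.i.d.\ terms whose mean is at most $C$, by \eqref{eq:chernoff}. The second has mean $o(m)$ by Lemma \ref{le:cycles}. Hence, for $s$ large enough, with probability tending to one uniformly in $x$,
\[
I[0,t_m]\le m(\fh s+C\log s)\le(1-\eps/2)\log n .
\]
We conclude with \eqref{eq:lower} and the monotonicity of $D_n$ in time.
\end{proof}

\subsection{Proof of Proposition \ref{pr:contr}}\label{sec:contr}
For $\ell=0$ the claim is immediate, because $0\le K^{(0)}\le K_{a,b}$ and $K_{a,b}$ is a contraction of $\ell^2$. Let $\ell\ge1$. Then $K^{(\ell)}(x,y)$ equals $K^R(x,y)$ if $y$ is $R$-good and $\min(\lfloor-\log K^R(x,y)\rfloor,R)=\ell$, and it vanishes otherwise. In particular its entries are at most $e^{-\ell}$.

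\smallskip\noindent\emph{Step 1: non-backtracking paths.}
Let $A_k(x,y)$ be the number of non-backtracking paths of length $k$ from $x$ to $y$. Let $U_k$ be the Chebyshev polynomials of the second kind. The recursions $A^2=A_2+dA_0$ and $AA_k=A_{k+1}+qA_{k-1}$ for $k\ge2$ give the classical identity
\[
q^{k/2}U_k(A/2\sqrt q)=\sum_{0\le j\le k/2}A_{k-2j}.
\]
Since $|U_k|\le k+1$ on $[-1,1]$, we obtain on the tree
\begin{equation}\label{eq:haag}
\langle g,A_kg\rangle\le(k+1)q^{k/2}\|g\|_2^2\qquad\text{for }g\ge0 .
\end{equation}
This is the case of Haagerup's inequality that we need.

On $G_n$, put $W_k=U_k$ for odd $k$ and $W_k=U_k+U_{k+1}$ for even $k$. Then $A_k\le q^{k/2}W_k(A/2\sqrt q)$ entrywise. We have $W_k\le0$ on $(-\infty,-1]$. For $\varphi\ge0$ we have $W_k\le2(k+2)e^{(k+1)\varphi}$ on $[-1,\cosh\varphi]$. Use this with $\varphi=\theta_n$ on functions of zero sum, and with $\varphi=\frac12\log q$ on constants. For $f\ge0$ we get
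\begin{equation}\label{eq:ram}
\langle f,A_kf\rangle\le2(k+2)\Big(e^{(k+1)\theta_n}q^{k/2}\|f\|_2^2+q^{k+1/2}\,\frac{\|f\|_1^2}n\Big).
\end{equation}

\smallskip\noindent\emph{Step 2: the mean of $KK^*$ on the tree.}
On $\cT$, the function
\[
\Gamma(x,x',y)=\E\big[K^{(\ell)}(x,y)K^{(\ell)}(x',y)\big]
\]
is invariant under automorphisms. So $\sum_y\Gamma(x,x',y)=\kappa(\dist(x,x'))$ for some function $\kappa$, which vanishes beyond $2R$.

Fix $k$, and let $F(x,y)$ be the sum of $\Gamma(x,x',y)$ over all $x'$ at distance $k$ from $x$. It depends only on $\dist(x,y)$, so it is symmetric. A sphere of radius $k$ has at least $q^k$ points. Writing $g=K^{(\ell)}(\cdot,o)$, we obtain
\[
q^k\kappa(k)\le\sum_yF(o,y)=\sum_xF(x,o)=\E\langle g,A_kg\rangle .
\]
Now $\|g\|_1\le1$ and $\|g\|_\infty\le e^{-\ell}$, so $\|g\|_2^2\le e^{-\ell}$. By \eqref{eq:haag} and the trivial bound $\langle g,A_kg\rangle\le\|g\|_1^2$,
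\begin{equation}\label{eq:kappa}
q^{k/2}\kappa(k)\le(k+1)e^{-\ell},\qquad q^k\kappa(k)\le1 .
\end{equation}

\smallskip\noindent\emph{Step 3: transfer to $G_n$.}
Let $x,x'\in V_n$, and choose the covering map so that $o$ lies above $x$. A vertex $y$ contributes to $\sum_y\E[K^{(\ell)}(x,y)K^{(\ell)}(x',y)]$ only if it is $R$-good and $x,x'\in B(y,R)$. In that case $y$ has a lift $\tilde y\in B(o,R)$, and $x'$ has a lift $\tilde x'\in B(\tilde y,R)$. The edges meeting $B(y,R)$ correspond bijectively to those meeting $B(\tilde y,R)$, so the contribution of $y$ is exactly $\Gamma(o,\tilde x',\tilde y)$. Summing over all $\tilde y$ and all lifts $\tilde x'$ of $x'$ gives
\[
\sum_y\E\big[K^{(\ell)}(x,y)K^{(\ell)}(x',y)\big]\le\sum_{k\le2R}\kappa(k)A_k(x,x').
\]
As $f\ge0$, it follows that $\E\|fK^{(\ell)}\|_2^2\le\sum_{k\le2R}\kappa(k)\langle f,A_kf\rangle$. Inserting \eqref{eq:ram} and \eqref{eq:kappa} completes the proof.\qed

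\subsection{Proof of Lemma \ref{le:cycles}}\label{sec:cycles}
We use the following theorem of Lyons and Peres \cite{LyP}. \emph{On an infinite connected $d$-regular graph whose adjacency operator has norm $2\sqrt q$, and for every $k$, the probability that the simple random walk lies at step $j$ on a cycle of length at most $k$ tends to $0$ as $j\to\infty$.}

Choose any starting points $x_n$, and root $G_n$ at $X_{Us}$, where $U$ is uniform on $\{0,\dots,m-1\}$. By compactness, it suffices to show that every subsequential local limit $\mathcal G$ of these random rooted graphs is $\cT$. Since $m\to\infty$, the law of $\mathcal G$ is unchanged when the root is moved by the simple random walk for a time $s$.

For $f\ge0$ on $V_n$ we have $\langle f,Af\rangle\le2\sqrt q\cosh\theta_n\|f\|_2^2+d\|f\|_1^2/n$. Almost surely, each ball of $\mathcal G$ occurs in infinitely many $G_n$. Hence $\langle f,Af\rangle\le2\sqrt q\|f\|_2^2$ for all finitely supported $f\ge0$ on $\mathcal G$. So $\mathcal G$ is infinite, and its adjacency operator has norm $2\sqrt q$, the smallest possible value.

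By the quoted theorem, the probability that the walk on $\mathcal G$ lies at time $is$ on a cycle of length at most $k$ tends to $0$ as $i\to\infty$. By stationarity it does not depend on $i$, so it is zero. At time $s$ the walk is at any given vertex with positive probability. Thus $\mathcal G$ has no cycle.\qed

\section{Gaussian profile: proof of Theorem \ref{th:profile}}\label{sec:profile}

\subsection{A central limit theorem on the tree}

\begin{proposition}\label{pr:clt}
On $\cT$, the variable $(I[0,t]-\fh t)/\sqrt t$ converges in law to a centered Gaussian of variance $\sigma^2\in(0,\infty)$.
\end{proposition}

The convergence follows from approximate additivity, by the argument that Mathieu and Sisto \cite{MS} use for random walks on groups. The positivity of $\sigma$ is postponed to Section \ref{sec:pos}.

\begin{proof}[Proof of the convergence]
Fix $s\ge2$ and let $t\ge s$. Cut $[0,t]$ into $M\le2t/s$ intervals, all of length $s$ except possibly the last, which is shorter. Merge neighbouring intervals in pairs, in successive rounds, until one interval remains. Round $j$ involves at most $2M2^{-j}$ merges. Their defects are independent and concern intervals of length at most $2^js$. By Lemma \ref{le:tree}, the sum of all the defects has standard deviation at most
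\[
C\sum_{j\ge1}(M2^{-j})^{1/2}\log(2+2^js)\le C\sqrt{t/s}\,\log s .
\]
Therefore $(I[0,t]-H(t))/\sqrt t$ is within $Cs^{-1/2}\log s$, in $L^2$, of a normalized sum of independent centered variables. As $t\to\infty$, this sum converges in law and in variance to a Gaussian of standard deviation $\sd(I[0,s])/\sqrt s$. Letting $s\to\infty$ shows that $\sd(I[0,t])/\sqrt t$ has a finite limit $\sigma$, that
\begin{equation}\label{eq:sd}
\big|\sd(I[0,s])-\sigma\sqrt s\,\big|\le C\log s\qquad(s\ge2),
\end{equation}
and that the central limit theorem holds. By \eqref{eq:mean} we may center at $\fh t$.
\end{proof}

\subsection{Proof of Theorem \ref{th:profile}}
Let $t^*$ be the time in the statement, and let $t=t^*+o(\sqrt{\log n})$. Define
\[
t_0=(\log n)^{1/4},\qquad t_i=\min\big(t_{i-1}+t_{i-1}^{2/3},\ t\big),\qquad R_i=\lceil3d\,t_{i-1}^{2/3}\rceil,
\]
and stop at the first $m$ with $t_m=t$. Then $m=O((\log n)^{1/3})$ and $\sum_iR_i=O(\log n)$. We claim that whenever $y_n=\log n+o(\sqrt{\log n})$,
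\begin{equation}\label{eq:claim}
\P_{x_n}(S<y_n\mid\omega)\longrightarrow\Phi(-a)\qquad\text{in probability.}
\end{equation}

\smallskip\noindent\emph{Step 1: all blocks start at good vertices.}
Fix $i$. Put $r=2R_i$, $\rho=(\log n)^{3/4}$ and $\tau=\min(t_{i-1},\rho/6d)$. Note that $r=o(\tau)$, uniformly in $i$. Condition on $z=X_{t_{i-1}-\tau}$. By \eqref{eq:chernoff}, the vertex $X_{t_{i-1}}$ lies in $B(z,\rho/2)$ except with probability $e^{-\rho/6}$.

If $y\in B(z,\rho/2)$ is not $r$-good, then $B(y,r+1)$ contains a cycle of length at most $2r+2$. This must be the only cycle of $B(z,\rho)$. So there are at most $(2r+2)d^{r+2}$ such vertices $y$. By the spectral gap of the simple random walk, each is occupied after time $\tau$ with probability at most $e^{-\gamma_n\tau/2}+1/n$. Thus $X_{t_{i-1}}$ fails to be $2R_i$-good with probability at most $e^{-ct_0}$, and $me^{-ct_0}\to0$.

\smallskip\noindent\emph{Step 2: two walkers separate.}
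Let $X$ and $X'$ start at $x_n$ and be independent given $\omega$. By \eqref{eq:L2},
\[
\P\big(\dist(X_{t_{i-1}},X'_{t_{i-1}})\le4R_i+1\big)\le d^{4R_i+2}\,\E\|K_{0,t_{i-1}}(x_n,\cdot)\|_2^2\le e^{-ct_0}.
\]
If the two walkers start a block at $2R_i$-good vertices more than $4R_i+1$ apart, Lemma \ref{le:score}(i) shows that their scores are independent and distributed as on $\cT$. Hence the pair of total scores $(S,S')$ is within $o(1)$, in total variation, of a pair of independent copies of the total score on $\cT$.

\smallskip\noindent\emph{Step 3: the total score on the tree.}
By Lemma \ref{le:score}(iii), with probability tending to one the total score on $\cT$ is within $m$ of $\sum_iI[t_{i-1},t_i]$. By \eqref{eq:sub} and \eqref{eq:mean}, this sum exceeds $I[t_0,t]$ by a non-negative amount of mean $O(m\log t)=o(\sqrt t)$. Also $t_0=o(\sqrt t)$. Proposition \ref{pr:clt} now gives
\[
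\P(S<y_n)\to\Phi(-a),\qquad\P(S<y_n,\ S'<y_n)\to\Phi(-a)^2 .
\]
These are the first two moments of the left-hand side of \eqref{eq:claim}, which is therefore proved.

\smallskip\noindent\emph{Step 4: conclusion.}
The hypothesis on $\lambda_n$ gives $\theta_n=o(1/\sqrt{\log n})$. The product in Proposition \ref{pr:upper} is then at most
\[
\exp\big(Cm\log\log n+C\theta_n\log n\big)=\exp\big(o(\sqrt{\log n})\big).
\]
We can thus choose $u=o(\sqrt{\log n})$ such that, for $t=t^*-u$, we have $\E Z\to0$. With \eqref{eq:claim} this gives $D_n(x_n,t^*)\le\Phi(-a)+o(1)$ in probability.

For the lower bound take $t=t^*$. By Step 1, \eqref{eq:chernoff}, \eqref{eq:sub} and Lemma \ref{le:score}(ii), with probability tending to one,
\[
I[0,t]\le N[0,t_0]+S+m\le S+O((\log n)^{1/3}).
\]
Apply \eqref{eq:lower} with $y=\log n-(\log n)^{1/3}$, and \eqref{eq:claim} with $y_n=\log n-(\log n)^{2/5}$. This gives $D_n(x_n,t^*)\ge\Phi(-a)-o(1)$ in probability.\qed

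\subsection{Positivity of the variance}\label{sec:pos}
We change the rate of the clocks in a space-time corridor of diffusive width. Changes of measure of this kind are used for directed polymers in \cite{La}, and to bound fluctuations from below in \cite{Ch}.

Assume that $\sigma=0$. Let $t$ be large, $\eps=t^{-3/4}$ and $I=I[0,t]$. Let $\P^+$ be the law of the process on $\cT$ when the clocks have rate $1+\eps$. The kernel depends only on the order of the rings, so under $\P^+$ the variable $I$ has the law of $I[0,(1+\eps)t]$ under $\P$. By \eqref{eq:mean} and \eqref{eq:sd},
\begin{equation}\label{eq:plus}
\E^+I\ge H(t)+\fh\eps t-C\log t,\qquad\sd^+(I)\le C\log t .
\end{equation}

For $\tau\le t$, let $Z_\tau$ be the set of vertices $z$ with $\dist(z,[o,X_t])\le j$ and $\big||z|-v\tau\big|\le M\sqrt t$. By \eqref{eq:speed} and \eqref{eq:geo}, we can fix $j$ and $M$, depending only on $d$, so that
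\begin{equation}\label{eq:corr}
\P(X_\tau\notin Z_\tau)\le\fh/(2d)\qquad\text{for all }\tau\le t .
\end{equation}
Let $\cC$ be the set of pairs $(e,\tau)$ such that $\tau\le t$ and the edge $e$ meets $Z_\tau$. It is a function of $X_t$, and its measure is at most $Ct^{3/2}$.

Call \emph{trace} the list of the rings seen by the walker before time $t$, together with its coins. Given the trace, the other rings form a Poisson process on the set $\mathcal D$ of pairs $(e,\tau)$ with $X_\tau\notin e$. Define a law $\Q$ as follows. Sample the trace and the environment $\omega_1$ under $\P$. Then add an independent Poisson process of intensity $\eps$ on $\mathcal D\setminus\cC$. Under $\Q$, the information $I$ is computed in the enlarged environment.

The laws $\Q$ and $\P^+$ differ only in two intensities, each equal to $1$ under $\Q$ and to $1+\eps$ under $\P^+$: that of the rings in the trace, and that of the rings in $\mathcal D\cap\cC$. The likelihood ratio of Poisson processes satisfies
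\[
\E^+\big[(d\Q/d\P^+)^2\big]\le\exp\big(\eps^2(dt+Ct^{3/2})\big)\le C .
\]
By the Cauchy--Schwarz inequality and \eqref{eq:plus},
\begin{equation}\label{eq:Qlow}
\E_\Q I\ge H(t)+\fh\eps t-C\log t .
\end{equation}

To bound $\E_\Q I$ from above, let $X'$ be a walker in $\omega_1$ conditioned to end at $X_t$, and write $\langle\cdot\rangle$ for the average over $X'$. Let $N'$ be the number of added rings that it meets. Each trace in $\omega_1$ extends to a trace in the enlarged environment by staying put at these rings, and this multiplies its weight by $2^{-N'}$. So the added rings increase $I$ by at most $-\log\langle2^{-N'}\rangle\le\langle N'\rangle$.

While $X'_\tau\in Z_\tau$, the walker $X'$ meets no added ring. At other times it meets them at rate at most $\eps d$. Moreover $X'$ has the same law as $X$ and the same endpoint. Hence \eqref{eq:corr} gives $\E\langle N'\rangle\le\fh\eps t/2$, and so $\E_\Q I\le H(t)+\fh\eps t/2$. Since $\eps t=t^{1/4}$, this contradicts \eqref{eq:Qlow} for large $t$. The proof of Proposition \ref{pr:clt} is complete.\qed

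\section{Proof of Proposition \ref{pr:delay}}\label{sec:delay}

In view of Lemma \ref{le:tree}, only the strict inequality remains. We work on $\cT$. Given $|X_t|$, the point $X_t$ is uniform on a sphere, so by \eqref{eq:speed} its entropy is $\fh_{\rm rw}t+O(\log t)$. By \eqref{eq:mean}, the mutual information between $X_t$ and $\omega$ is
\[
J(t)=(\fh_{\rm rw}-\fh)t+O(\log t).
\]
It is therefore enough to prove that $J(t)\ge c\sqrt t$ for large $t$. We do so by showing that the edges of $[o,X_t]$ ring more often than typical edges.

Let $|e|$ be the distance from $o$ to the outer endpoint of the edge $e$. Consider the set of pairs $(e,\tau)$ such that
\[
\tau\le t,\qquad e\subset[o,X_t],\qquad\big||e|-v\tau\big|\le M\sqrt t .
\]
Let $Y$ be the number of rings in this set, and let $V\le t(2M\sqrt t+1)$ be its measure. If $X_t$ and $\omega$ were independent, then given $X_t$ the variable $Y$ would be Poisson of mean $V$. The variational formula for relative entropy thus gives, for $\eps\in(0,1)$,
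\begin{equation}\label{eq:DV}
J(t)\ge\E\big[\eps Y-(e^\eps-1)V\big]\ge\eps\,\E[Y-V]-\eps^2t(2M\sqrt t+1).
\end{equation}

By Mecke's formula, $\E[Y-V]$ is the integral, over $\tau\le t$ and over the edges with $\big||e|-v\tau\big|\le M\sqrt t$, of the change in $\P(e\subset[o,X_t])$ caused by adding a ring at $(e,\tau)$. The added ring has an effect only if $X_\tau\in e$. Let $p$ be the probability that the simple random walk started at an endpoint of $e$ is on the same side of $e$ after time $t-\tau$. By symmetry, $p\ge1-1/d$.

If $X_\tau$ is the inner endpoint of $e$, the added ring raises the probability of ending beyond $e$ from $1-p$ to $\frac12$. If $X_\tau$ is the outer endpoint, it lowers this probability from $p$ to $\frac12$. Each vertex has at least $q\ge2$ outward edges and at most one inward edge. The contribution of time $\tau$ is therefore at least
\[
\Big(p-\frac12\Big)\Big(q\,\P\big(\big||X_\tau|+1-v\tau\big|\le M\sqrt t\,\big)-1\Big).
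\]
By \eqref{eq:speed}, we can fix $M$ so that the second factor is at least $\frac12$ for all $\tau\le t$ and $t\ge1$. Then $\E[Y-V]\ge\frac{d-2}{4d}\,t$. Taking for $\eps$ a small multiple of $t^{-1/2}$ in \eqref{eq:DV} gives $J(t)\ge c\sqrt t$.\qed

\end{document}
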